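\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\NN}{\mathcal{N}}

\title{\bf Three-cylinder spin form factors\\
of the Baxter-Bazhanov-Stroganov $\tau_2$-model for $N=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Baxter-Bazhanov-Stroganov $\tau_2$-model for $N=2$, and the general
$\mathbb{Z}_2$-symmetric free-fermion model, on a lattice where a cylinder of circumference
$L_1+L_2$ branches into cylinders of circumferences $L_1$ and $L_2$. For arbitrary transfer
matrix eigenvectors on the three cylinders, we prove that the matrix element of the spin at the
branch point is an explicit product. The known form factors on one cylinder are a special case
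of the same theorem. We also obtain all form factors of an edge dislocation and the exact
spontaneous magnetization at its core.
\end{abstract}

\section{Preliminaries}
The $\tau_2$-model, or Baxter-Bazhanov-Stroganov (BBS) model, goes back to the works
\cite{baxter,bs} on the chiral Potts model. It is a $\mathbb{Z}_N$-symmetric spin system on the
square lattice, with weights attached to plaquettes. For $N=2$ these weights obey a free-fermion
condition \cite{bis}. We work with the most general weight of this kind.

Let $\sigma_1,\ldots,\sigma_4=\pm1$ be the spins of a plaquette, numbered clockwise from its lower
left corner. A weight $W(\sigma_1,\sigma_2,\sigma_3,\sigma_4)$ which is invariant under the reversal
of all spins is given by eight numbers:
\begin{center}
\begin{tabular}{c|c||c|c}
$\omega_1$ & $W(+,+,+,+)$ & $\omega_5$ & $W(+,+,+,-)$\\
$\omega_2$ & $W(+,-,+,-)$ & $\omega_6$ & $W(+,-,+,+)$\\
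$\omega_3$ & $W(+,-,-,+)$ & $\omega_7$ & $W(-,+,+,+)$\\
$\omega_4$ & $W(+,+,-,-)$ & $\omega_8$ & $W(+,+,-,+)$
\end{tabular}
\end{center}
In this notation the free-fermion condition reads \cite{fanwu}
\begin{equation}\label{ffc}
\omega_1\omega_2+\omega_3\omega_4=\omega_5\omega_6+\omega_7\omega_8 .
\end{equation}
We assume that the weights are positive and lie in the ferromagnetic region
$\omega_1>\omega_2+\omega_3+\omega_4$. Other regions are reached by analytic continuation at the
end of Section~4.

Lisovyy \cite{ol} found the transfer matrix eigenvectors of this model and their norms. He reduced
the spin form factors to the pfaffian and the inverse of a Toeplitz matrix, and left their
evaluation open. For the Ising model a product formula had been conjectured in \cite{bl}. It was
proved by separation of variables in \cite{gehlen}, and by elliptic determinants in \cite{il1},
following \cite{ph}. An elementary treatment of the critical chain is given in \cite{liu}. Iorgov
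and Lisovyy \cite{il2} extended the formula to the general free-fermion model. All these results
concern two eigenvectors on one and the same cylinder.

In this paper the cylinder is allowed to branch. We take eigenvectors on three cylinders, of
circumferences $L_1$, $L_2$ and $L_1+L_2$, and compute the matrix element of the spin at the branch
point. The answer, formula (\ref{main}), is a product for all $L_1$, $L_2$, all sectors and any
number of particles. We prove it for an arbitrary pair of orthogonal matrices which differ by a
reflection. The formula of \cite{bl,il2} corresponds to one such pair, the periodic and the
antiperiodic shift.

Overlaps in this geometry have been studied at criticality, in connection with bipartite fidelity
\cite{mpl} and operator product coefficients \cite{zv}. The closest lattice result is due to
Morin-Duchesne, Parez and Li\'enardy \cite{mpl}. They found that the overlap of three ground states
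of the critical XX chain is a Cauchy determinant when the three twists satisfy one relation. Our
selection rule (\ref{sel}) plays the same role. In the continuum, a similar factorization is known
for the Neumann coefficients of the plane-wave string vertex \cite{hssv,lss}. Product formulas in
which the momenta are free parameters occur in \cite{cp}, for matrix elements between two Onsager
sectors, up to a scalar factor depending on the sectors. To our knowledge, three-cylinder form
factors of the non-critical lattice model have not been computed before, even for Ising weights.

In Section~2 we write the transfer matrix in terms of domain walls, since in these variables the
gluing of cylinders is a tensor product. Section~3 gives the eigenvectors, known from
\cite{ol,il2}, in the same variables. The main theorem is stated and proved in Section~4.
Section~5 treats special cases, among them the dislocation, whose core magnetization is given by
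(\ref{core}).

\section{Grassmann representation for the transfer matrix}
The transfer matrix of a periodic row of $L$ spins and its action are defined by
\[
T[\sigma,\sigma']=\prod_{j=1}^L W(\sigma_j,\sigma'_j,\sigma'_{j+1},\sigma_{j+1}),\qquad
(Tf)[\sigma]=\sum_{[\sigma']}T[\sigma,\sigma']f[\sigma'].
\]
It preserves the space of even functions (NS-sector, $\theta=-1$) and the space of odd functions
(R-sector, $\theta=1$). In terms of the domain wall numbers $n_j=(1-\sigma_j\sigma_{j+1})/2$, a
function from the sector $\theta$ has the form
\begin{equation}\label{walls}
f[\sigma]=2^{-1/2}\,\sigma_1^{(1+\theta)/2}\,F(n_1,\ldots,n_L).
\end{equation}
The total number of walls $\NN=\sum_j n_j$ is even. We regard $F$ as an even vector in the Fock space
of fermions $c_1,\ldots,c_L$, where walls at $j_1<j_2<\ldots$ correspond to
$c^\dagger_{j_1}c^\dagger_{j_2}\cdots|0\rangle$. The map $f\mapsto F$ is an isometry.

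Let us use $(1-\sigma_j\sigma'_j)/2\in\{0,1\}$ as summation variables in $Tf$. Then $T$ acts on $F$
as $\mathcal{M}_{00}-\theta\mathcal{M}_{11}$, where $\mathcal{M}=\mathcal{L}_1\cdots\mathcal{L}_L$ and
\[
\mathcal{L}_j=\begin{pmatrix}
\omega_1(1-n_j)+\omega_4n_j & \omega_5c_j^\dagger-\omega_8c_j\\
\omega_7c_j^\dagger+\omega_6c_j & \omega_3(1-n_j)-\omega_2n_j
\end{pmatrix}.
\]
Indeed, with raising and lowering operators which commute at different sites, the table of weights
gives this matrix with plus signs in front of $\omega_8$ and $\omega_2$. In $\mathcal{M}_{00}$ the
Jordan-Wigner strings multiply the second column of each $\mathcal{L}_j$ on the right by $(-1)^{n_j}$,
which produces the two minus signs. In $\mathcal{M}_{11}$ they multiply the first column. This has
the same effect, since $(-1)^{\NN}=1$.

Set $\omega_1=1$ for the moment and pass to coherent state kernels. This replaces $1-n_j$, $n_j$,
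$c_j^\dagger$, $c_j$ by $1$, $\bar\psi_j\psi_j$, $\bar\psi_j$, $\psi_j$, where $\psi_j$, $\bar\psi_j$ are
grassmann variables. By (\ref{ffc}), the kernel of $\mathcal{L}_j$ equals
$e^{\omega_4\bar\psi_j\psi_j}Z(\zeta_j,\bar\zeta_j,\omega_3)$, with
\[
\zeta_j=\omega_5\bar\psi_j-\omega_8\psi_j,\qquad
\bar\zeta_j=\omega_7\bar\psi_j+\omega_6\psi_j,\qquad
Z(\zeta,\bar\zeta,\omega)=\begin{pmatrix}1&\zeta\\ \bar\zeta&\omega+\bar\zeta\zeta\end{pmatrix}.
\]
These matrices multiply according to
\[
Z(\zeta,\bar\zeta,\omega)\,Z(\zeta',\bar\zeta',\omega')
=e^{\zeta\bar\zeta'}Z(\zeta'+\omega'\zeta,\;\bar\zeta+\omega\bar\zeta',\;\omega\omega').
\]
Therefore the kernel of $T$ is
\[
\exp\Bigl\{\omega_4\,\bar\psi\cdot\psi+\sum_{i<j}\omega_3^{\,j-i-1}\zeta_i\bar\zeta_j\Bigr\}
\Bigl(1-\theta\omega_3^L+\theta\sum_{i,j}\omega_3^{\,L+j-i-1}\zeta_i\bar\zeta_j\Bigr).
\]
Here and below the dot denotes the \emph{bilinear} scalar product. The last sum is a product of two
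odd elements, so its square is zero and it can be moved into the exponent. Introduce the shift
\[
(U\varphi)_j=\varphi_{j+1},\qquad \varphi_{L+1}=\theta\varphi_1 .
\]
The kernel then takes the form
\begin{equation}\label{kernel}
T(\bar\psi,\psi)=\det(1-\omega_3U)\,
\exp\Bigl\{\omega_4\,\bar\psi\cdot\psi+\zeta\cdot U(1-\omega_3U)^{-1}\bar\zeta\Bigr\}.
\end{equation}

\section{Transfer matrix eigenvectors}
The matrix $U$ has eigenvectors $(\varphi_p)_j=L^{-1/2}e^{ip(j-1)}$ and eigenvalues $z=e^{ip}$, where
$z^L=\theta$ and $-\pi<p\leq\pi$. For any vector $\varphi$ we write
$c^\dagger(\varphi)=\sum_j\varphi_jc_j^\dagger$ and $c(\varphi)=\sum_j\varphi_jc_j$.

In the variables $\psi_p=\varphi_p\cdot\psi$, $\bar\psi_p=\varphi_p\cdot\bar\psi$ the kernel
(\ref{kernel}) factorizes. A pair $\pm p$ with $0<p<\pi$ contributes
\[
|\omega_1-\omega_3z|^2\exp\left\{\frac{v_p\bar\psi_p\psi_{-p}+v_{-p}\bar\psi_{-p}\psi_p
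+(z-z^{-1})(\omega_5\omega_7\bar\psi_p\bar\psi_{-p}-\omega_6\omega_8\psi_p\psi_{-p})}
{|\omega_1-\omega_3z|^2}\right\},
\]
where $\omega_1$ has been restored and
\[
v_p=\omega_1\omega_4-\omega_2\omega_3+(\omega_5\omega_6-\omega_3\omega_4)z
+(\omega_7\omega_8-\omega_3\omega_4)z^{-1}.
\]
The corresponding operator multiplies $c^\dagger(\varphi_{\pm p})|0\rangle$ by $v_{\pm p}$. In the basis
$|0\rangle$, $c^\dagger(\varphi_p)c^\dagger(\varphi_{-p})|0\rangle$ of the two even states it has the matrix
\begin{equation}\label{block}
\begin{pmatrix}|\omega_1-\omega_3z|^2&-\omega_6\omega_8(z-z^{-1})\\
\omega_5\omega_7(z-z^{-1})&|\omega_4+\omega_2z|^2\end{pmatrix}
=u_p+\begin{pmatrix}\mathrm{Re}\,M_p&-ie^{-2\delta}\,\mathrm{Im}\,M_p\\
ie^{2\delta}\,\mathrm{Im}\,M_p&-\mathrm{Re}\,M_p\end{pmatrix},
\end{equation}
whose determinant is $|v_p|^2$. Here $u_p$ is half of the trace,
$e^{4\delta}=\omega_5\omega_7/(\omega_6\omega_8)$, and
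\begin{gather*}
M_p=h-(J-g)z-(J+g)z^{-1},\\
h=\tfrac12(\omega_1^2+\omega_3^2-\omega_2^2-\omega_4^2),\qquad
J=\tfrac12(\omega_1\omega_3+\omega_2\omega_4),\qquad
g=\sqrt{\omega_5\omega_6\omega_7\omega_8}\,.
\end{gather*}
The modes $p=0,\pi$ contribute $\omega_1-\omega_3z$ when empty and $\omega_4+\omega_2z$ when occupied.

In the ferromagnetic region $h>2J$, so that $M_0$ and $M_\pi$ are positive. Hence
\begin{equation}\label{ab}
M_p=\mathrm{const}\cdot(1-\alpha z)(1-\beta z^{-1}),\qquad \mathrm{const}>0,\qquad |\alpha|<\beta<1 .
\end{equation}
All form factors will depend on the weights only through $\alpha$ and $\beta$. Put
\begin{equation}\label{rl}
A_p=|1-\alpha z|,\qquad B_p=|1-\beta z|,\qquad
r(z)=\frac{1-\alpha z}{1-\beta z}=\lambda_p\,e^{2i\chi_p},
\end{equation}
with $\lambda_p=A_p/B_p$ and $|\chi_p|<\pi/2$. Then $2\chi_p=\arg M_p$. For an eigenvector $\varphi$ of $U$
with momentum $p$, define
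\begin{equation}\label{eta}
\eta^\dagger(\varphi)=\cos\chi_p\,c^\dagger(\varphi)+i\sin\chi_p\,c(\varphi),\qquad
\eta(\varphi)=\cos\chi_p\,c(\varphi)+i\sin\chi_p\,c^\dagger(\varphi).
\end{equation}
The operators $\eta_p^\dagger=\eta^\dagger(\varphi_p)$ and $\eta_p=\eta(\bar\varphi_p)$ are canonical fermions.
Their vacuum is the real unit vector
\begin{equation}\label{vac}
|\vac\rangle=\prod_{0<p<\pi}\bigl(\cos\chi_p+i\sin\chi_p\,c^\dagger(\varphi_p)c^\dagger(\bar\varphi_p)\bigr)|0\rangle .
\end{equation}
It follows from (\ref{block}) that the vectors
\begin{equation}\label{eig}
e^{\delta\NN}\eta^\dagger_{p_1}\cdots\eta^\dagger_{p_m}|\vac\rangle,\qquad
\langle\vac|\eta_{p_m}\cdots\eta_{p_1}e^{-\delta\NN},\qquad m\ \text{even},
\end{equation}
form dual bases of eigenvectors of $T$ in the sector $\theta$. The eigenvalues are
\begin{equation}\label{eigval}
\Lambda_\theta\prod_{i=1}^m\frac{v_{p_i}}{u_{p_i}+|M_{p_i}|},\qquad
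\Lambda_\theta=\prod_p\bigl(u_p+|M_p|\bigr)^{1/2}.
\end{equation}
Since $|v_p|^2=u_p^2-|M_p|^2$, each one-particle factor has modulus at most $e^{-\gamma}$, with
$\gamma>0$ independent of $L$.

\section{Form factors on three cylinders}
\subsection{Gluing of the cylinders}
Let $L=L_1+L_2$. Take a row of $L$ spins and identify $\sigma_{L_1+1}$ with $\sigma_1$. The row becomes
a figure eight, with loops of lengths $L_1$ and $L_2$. We attach a cylinder of circumference $L$
below it and a cylinder above each loop. The spin $\sigma_1$ belongs to eight plaquettes and is the
branch point of the lattice.

Let $\dot f$ be a bra-eigenvector (\ref{eig}) of the large cylinder, and let $f^{(1)}$, $f^{(2)}$ be
ket-eigenvectors of the small ones. Denote their sectors by $\theta$, $\theta_1$, $\theta_2$. The
three-cylinder form factor is
\begin{equation}\label{ffdef}
\mathcal{F}=\sqrt2\sum_{[\sigma]:\ \sigma_{L_1+1}=\sigma_1}\sigma_1\,\dot f(\sigma_1,\ldots,\sigma_L)\,
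f^{(1)}(\sigma_1,\ldots,\sigma_{L_1})\,f^{(2)}(\sigma_{L_1+1},\ldots,\sigma_L).
\end{equation}
By spin reflection it vanishes unless
\begin{equation}\label{sel}
\theta=\theta_1\theta_2 .
\end{equation}
Suppose that (\ref{sel}) holds and substitute (\ref{walls}). The powers of $\sigma_1$ cancel. So do the
factors $e^{\pm\delta\NN}$, because the number of walls is additive. With a suitable ordering of the
particles we obtain
\begin{equation}\label{overlap}
\mathcal{F}=\langle\vac|\,\eta_{p_1}\cdots\eta_{p_m}\,
\eta^\dagger(\varphi'_{q_1})\cdots\eta^\dagger(\varphi'_{q_{m'}})\,|\vac'\rangle .
\end{equation}
Here primed objects are defined by (\ref{eta})--(\ref{vac}) for the direct sum $U'=U_1\oplus U_2$ of the
shifts of the two loops. Each $\varphi'_q$ is a plane wave on one of the loops.

The matrices $U$ and $U'$ differ only in the rows $L_1$ and $L$. In the standard basis $e_j$, these rows of
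$U-U'$ are $e_{L_1+1}-\theta_1e_1$ and $\theta e_1-\theta_2e_{L_1+1}$. They are proportional precisely when
(\ref{sel}) holds, and then
\begin{equation}\label{refl}
U'=U(1-2\nn\nn^T),\qquad \nn=(e_1-\theta_1e_{L_1+1})/\sqrt2 .
\end{equation}
The scalar products of $\nn$ with the plane waves are
\begin{equation}\label{nphi}
\nn\cdot\bar\varphi_p=\frac{1-\theta_1e^{-ipL_1}}{\sqrt{2L}},\qquad
\nn\cdot\varphi'_q=\begin{cases}1/\sqrt{2L_1}&\text{on the first loop},\\
-\theta_1/\sqrt{2L_2}&\text{on the second loop}.\end{cases}
\end{equation}

Only the fact that $U$ and $U'$ differ by a reflection will be used. Note that
(\ref{eta})--(\ref{vac}) make sense for any real orthogonal matrix, with an orthonormal eigenbasis closed
under complex conjugation. Let $\PP$ and $\QQ$ be the sets of momenta of $U$ and $U'$, counted with
multiplicity. Define
\begin{gather*}
k=\frac{\alpha-\beta}{1-\alpha\beta},\qquad \kappa=(\alpha-\beta)(1-\alpha\beta),\\
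S(p,q)=A_pB_q+A_qB_p,\qquad R(p,q)=\frac{2\sin\frac{p-q}{2}}{S(p,q)},\qquad
e^{\nu(p)}=\frac{\prod_{q\in\QQ}S(p,q)}{\prod_{p'\in\PP}S(p,p')},\\
X_p=\frac{e^{(ip-\nu(p))/2}}{\sqrt{A_pB_p}}\;\nn\cdot\bar\varphi_p,\qquad
X'_q=\frac{e^{(\nu(q)-iq)/2}}{\sqrt{A_qB_q}}\;\nn\cdot\varphi'_q,
\end{gather*}
and
\begin{equation}\label{xi}
\xi=\Bigl[(1-k^2)\prod_{p\in\PP}e^{\nu(p)}\prod_{q\in\QQ}e^{-\nu(q)}\Bigr]^{1/8}.
\end{equation}

\medskip\noindent\textbf{Theorem}. \emph{Let $U$ be a real orthogonal matrix, $\nn$ a real unit vector,
$U'=U(1-2\nn\nn^T)$, and let $\alpha\neq\beta$ belong to $(-1,1)$. If $m+m'$ is even and $p_i\neq q_j$ for all
$i,j$, then the matrix element (\ref{overlap}) equals}
\begin{equation}\label{main}
\mathcal{F}=(-i)^{\frac{m+m'}{2}}\kappa^{\frac{(m-m')^2}{4}}\,\xi\,
\prod_{i=1}^mX_{p_i}\prod_{j=1}^{m'}X'_{q_j}\;
\frac{\prod_{i<j}R(p_i,p_j)\,\prod_{i<j}R(q_i,q_j)}{\prod_{i,j}R(p_i,q_j)}\,.
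\end{equation}
\emph{In particular, (\ref{main}) and (\ref{nphi}) give the three-cylinder form factors (\ref{ffdef}).}

\medskip\noindent\textbf{Remark}. The condition $p_i\neq q_j$ does not leave any three-cylinder form factor
undetermined. By (\ref{sel}), a momentum $p$ shared by two cylinders is shared by all three, and
\[
\varphi_p=\sqrt{L_1/L}\;\varphi_p^{(1)}+\theta_1\sqrt{L_2/L}\;\varphi_p^{(2)},
\]
where $\varphi_p^{(1,2)}$ are the plane waves on the loops. Thus $\eta_p$ annihilates $|\vac'\rangle$, and it is
removed from (\ref{overlap}) by anticommuting it to the right. This gives at most two terms. By
(\ref{main}) they differ only in sign and in the value of $\nn\cdot\varphi'_p$, so the answer is again
a single product.

\medskip The rest of this section is the proof. Its first step is a lattice version of the folding of
Ising fermions into one complex fermion, cf.\ \cite{oa}. The second is the Cauchy determinant familiar
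from the orthogonality catastrophe \cite{anderson,ot}.

\subsection{Reduction to a rank one perturbation}
Let $V$ be the span of the vectors $U^j\nn$. On $V^\perp$ the matrices $U$ and $U'$ coincide. The two vacua
therefore have a common factor, and the momenta of $V^\perp$ cancel from $\nu$ and $\xi$. Until the end
of Subsection~4.4 we work in $V$.

In this space $\nn$ is cyclic for both matrices. Their spectra are therefore simple, and no eigenvector is
orthogonal to $\nn$. If $U\varphi=z\varphi$ and $U'\varphi'=z'\varphi'$, then
\[
(1-zz')\,\varphi\cdot\varphi'=2(\nn\cdot\varphi)(\nn\cdot\varphi')\neq0 .
\]
Both spectra are invariant under $z\to z^{-1}$, so they are disjoint. Since $\det U'=-\det U$, exactly
one of the two matrices has the eigenvalue $-1$. The same argument for $-U$ and $-U'$ shows that
exactly one of them has the eigenvalue $1$.

Define a linear map $I$ by $I\,f(U)\nn=Uf(U^{-1})\nn$ for real Laurent polynomials $f$. It is well defined and
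isometric, because $f(U)$ is normal and $f(U^{-1})=f(U)^T$. One has
\[
I^2=1,\qquad I^T=I,\qquad I\nn=U\nn,\qquad IUI=U^{-1},\qquad IU'I=U'^{-1}.
\]
Consequently the matrices
\[
K=r(U)I,\qquad K'=r(U')I
\]
are real and symmetric. Put
\[
w=(1-\beta U)^{-1}U\nn,\qquad
\Delta=1+2\beta\,\nn\cdot w=\frac{\det(1-\beta U')}{\det(1-\beta U)}
=\frac{\prod_{\QQ}B_q}{\prod_{\PP}B_p}\,.
\]
Then $(1-\beta U')w=\Delta\,U\nn=-\Delta\,U'\nn$. From
$r(U')-r(U)=(\beta-\alpha)(1-\beta U')^{-1}(U'-U)(1-\beta U)^{-1}$ we get
\begin{equation}\label{rankone}
K'=K+\varepsilon\,ww^T,\qquad \varepsilon=2(\alpha-\beta)/\Delta .
\end{equation}

Let $\varphi$ be an eigenvector of $U$ or $U'$ with eigenvalue $z=e^{ip}$. We omit the index $p$ and write
$s=e^{2i\chi}$. Since $I\varphi$ has the eigenvalue $z^{-1}$, the vectors
\[
\phi^\pm=\tfrac12(I\varphi\pm s\varphi)
\]
satisfy $K\phi^\pm=\pm\lambda\phi^\pm$ or $K'\phi^\pm=\pm\lambda\phi^\pm$, respectively. The two expressions for
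$w$ give
\begin{equation}\label{wphi}
e^{-i\chi}\,w\cdot\phi^\pm=\begin{cases}(\nn\cdot\varphi)\,\Gamma_\pm&\text{for }U,\\
\Delta\,(\nn\cdot\varphi)\,\Gamma_\mp&\text{for }U',\end{cases}\qquad
\Gamma_\pm=\frac{e^{-i\chi}}{2}\Bigl(\frac1{1-\beta z}\pm\frac{s}{z-\beta}\Bigr).
\end{equation}
To factorize $\Gamma_\pm$, set $y=(1-\alpha z)/(z-\beta)$ and $t_\pm=(z\pm1)/(1\pm\beta)$, so that
$\Gamma_\pm=e^{-i\chi}(\lambda\pm y)/(2\lambda(1-\beta z))$. Expanding the products and using
$\lambda^2=r(z)r(z^{-1})$ and $\lambda s=r(z)$, one finds
\begin{gather*}
\frac{(\lambda+y)(\lambda+\lambda_\pi)}{t_+}=\frac{(\lambda-y)(\lambda+\lambda_0)}{t_-}
=\frac{(1-\alpha\beta)\,\lambda\,(1+s)}{z-\beta},\\
4\cos^2\chi=\frac{2\lambda+r(z)+r(z^{-1})}{\lambda}
=\frac{(1-\beta^2)(\lambda+\lambda_0)(\lambda+\lambda_\pi)}{(1-\alpha\beta)\,\lambda}.
\end{gather*}
Since $(1-\beta z)(z-\beta)=zB^2$, this gives
\begin{equation}\label{gamma}
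\Gamma_\pm=\frac{\sqrt{(1-\alpha\beta)(1-\beta^2)}}{2zB\sqrt{AB}}\;t_\pm\,\rho(\lambda)^{\pm1},\qquad
\rho(\lambda)=\sqrt{\frac{\lambda+\lambda_0}{\lambda+\lambda_\pi}}\,.
\end{equation}

We can now list the eigenvalues of $K$ and $K'$. A pair of momenta $\pm p$ gives the two eigenvalues
$\pm\lambda_p$. For $p=0,\pi$ one of the vectors $\phi^\pm$ vanishes, and (\ref{wphi})--(\ref{gamma}) show
which one survives:
\begin{equation}\label{special}
\begin{array}{c|cc}
 & p=0 & p=\pi\\ \hline
\text{eigenvalue of }K\text{, if }p\in\PP & \lambda_0 & -\lambda_\pi\\
\text{eigenvalue of }K'\text{, if }p\in\QQ & -\lambda_0 & \lambda_\pi
\end{array}
\end{equation}
Each of the momenta $0,\pi$ belongs to exactly one of $\PP$, $\QQ$. It follows that $K$ and $K'$ have the
same signature. Their spectra are simple and disjoint, since $\lambda_p$ is strictly monotone in $\cos p$.

Finally, exchange particles and holes in the $I$-odd modes:
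\[
d^\dagger(\phi)=\tfrac12\bigl[c^\dagger(\phi+I\phi)+c(\phi-I\phi)\bigr],\qquad
d(\phi)=\tfrac12\bigl[c(\phi+I\phi)+c^\dagger(\phi-I\phi)\bigr].
\]
These are canonical fermions, and (\ref{eta}) becomes
\begin{equation}\label{etad}
\eta^\dagger(\varphi)=e^{-i\chi}\bigl[d^\dagger(\phi^+)-d(\phi^-)\bigr],\qquad
\eta(\varphi)=e^{-i\chi}\bigl[d(\phi^+)-d^\dagger(\phi^-)\bigr].
\end{equation}
Thus, up to phases, $|\vac\rangle$ and $|\vac'\rangle$ are the states in which $d$-fermions fill all negative
levels of $K$ and of $K'$.

\subsection{Vacuum form factor}
Let $\phi$, $\phi'$ be eigenvectors of $K$, $K'$ with eigenvalues $\mu$, $\mu'$. By (\ref{rankone}),
\begin{equation}\label{cauchy}
\phi\cdot\phi'=\frac{\varepsilon\,(w\cdot\phi)(w\cdot\phi')}{\mu'-\mu}\,.
\end{equation}
Introduce the products over positive and negative eigenvalues,
\[
H_\pm(x)=\frac{\prod_{\pm\mu'>0}(x-\mu')}{\prod_{\pm\mu>0}(x-\mu)}\,.
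\]
Then $H_+H_-=1-\varepsilon\,w\cdot(x-K)^{-1}w$ and $(H_+H_-)^{-1}=1+\varepsilon\,w\cdot(x-K')^{-1}w$. For real
unit eigenvectors this implies
\begin{equation}\label{res}
\varepsilon\,(w\cdot\phi)^2=-\mathop{\mathrm{Res}}_{x=\mu}H_+H_-,\qquad
\varepsilon\,(w\cdot\phi')^2=\mathop{\mathrm{Res}}_{x=\mu'}\,(H_+H_-)^{-1}.
\end{equation}

The real number $\langle\vac|\vac'\rangle$ is, up to sign, the determinant of (\ref{cauchy}) over the negative
levels. Square it and substitute (\ref{res}). The residues of $H_-^{\pm1}$ cancel the square of the Cauchy
determinant, and there remains
\[
\langle\vac|\vac'\rangle^2=\frac{\prod_{\mu<0}H_+(\mu)}{\prod_{\mu'<0}H_+(\mu')}
=\frac{\prod_{\mu>0}H_-(\mu)}{\prod_{\mu'>0}H_-(\mu')}\,.
\]
The second equality is a rearrangement of factors. In the ratio $H_-(\lambda)/H_+(-\lambda)$ the paired
eigenvalues cancel, and (\ref{special}) shows that this ratio is $\rho(\lambda)^2$ in all four cases. Also
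$H_-(\lambda_p)H_+(-\lambda_p)=e^{\nu(p)}/\Delta$, because $S(p,q)=B_pB_q(\lambda_p+\lambda_q)$. Hence
\begin{equation}\label{hh}
H_\mp(\pm\lambda_p)=\Delta^{-1/2}\,e^{\nu(p)/2}\,\rho(\lambda_p)^{\pm1}.
\end{equation}
Multiplying the two expressions for the squared overlap, we obtain
\[
\langle\vac|\vac'\rangle^4=\frac{\rho(\lambda_0)}{\rho(\lambda_\pi)}
\prod_{p\in\PP}e^{\nu(p)/2}\prod_{q\in\QQ}e^{-\nu(q)/2},\qquad
\frac{\rho(\lambda_0)}{\rho(\lambda_\pi)}=\frac{2\sqrt{\lambda_0\lambda_\pi}}{\lambda_0+\lambda_\pi}=\sqrt{1-k^2}.
\]
The overlap is continuous in $\alpha$, never vanishes, and equals $1$ at $\alpha=\beta$. It is therefore
positive, and $\langle\vac|\vac'\rangle=\xi$.

\subsection{Two-particle form factors}
Write $\langle O\rangle=\xi^{-1}\langle\vac|O|\vac'\rangle$. Pairings of $d$-fermions are ratios of Cauchy
determinants. Adding one row and one column to the matrix (\ref{cauchy}) gives
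\begin{equation}\label{d1}
\langle d(\phi)d^\dagger(\phi')\rangle=\frac{\varepsilon\,(w\cdot\phi)(w\cdot\phi')}{\mu'-\mu}\,
\frac{H_-(\mu')}{H_-(\mu)},\qquad \mu,\mu'>0 .
\end{equation}
For $\mu,\mu'<0$ the same argument applied to holes gives $\langle d^\dagger(\phi)d(\phi')\rangle$, with $H_+$ in
place of $H_-$. Next let $\phi'$, $\phi''$ be eigenvectors of $K'$ with eigenvalues $\mu'>0>\mu''$. The operator
$d^\dagger(\phi')d(\phi'')$ replaces one column of the matrix. The Cauchy determinant is then multiplied by
$H_-(\mu')/[(\mu'-\mu'')H_-'(\mu'')]$, and (\ref{res}) yields
\begin{equation}\label{d2}
\langle d^\dagger(\phi')d(\phi'')\rangle=\frac{\varepsilon\,(w\cdot\phi')(w\cdot\phi'')}{\mu'-\mu''}\,
H_-(\mu')H_+(\mu'').
\end{equation}
The pairings $\langle dd\rangle$ and $\langle d^\dagger d^\dagger\rangle$ vanish.

By (\ref{etad}), each pairing of $\eta$-fermions is a sum of two such terms. Substitute (\ref{wphi}),
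(\ref{gamma}) and (\ref{hh}). In every term the powers of $\rho$ from (\ref{gamma}) and (\ref{hh}) cancel. Label the
two particles by $1$ and $2$. The two terms combine by
\[
t_-(z_1)t_+(z_2)-t_+(z_1)t_-(z_2)=\frac{2(z_1-z_2)}{1-\beta^2},
\]
and we find
\begin{align*}
\langle\eta^\dagger(\varphi'_1)\eta^\dagger(\varphi'_2)\rangle&=
\frac{\kappa\,(\nn\cdot\varphi'_1)(\nn\cdot\varphi'_2)\,e^{(\nu_1+\nu_2)/2}}{z_1z_2\sqrt{A_1B_1A_2B_2}}\;
\frac{z_2-z_1}{A_2B_1+A_1B_2},\\
\langle\eta(\varphi_1)\eta^\dagger(\varphi'_2)\rangle&=
\frac{\kappa\,(\nn\cdot\varphi_1)(\nn\cdot\varphi'_2)\,e^{(\nu_2-\nu_1)/2}}{z_1z_2\sqrt{A_1B_1A_2B_2}}\;
\frac{z_2-z_1}{A_2B_1-A_1B_2}.
\end{align*}
In the second line put $\varphi_1=\bar\varphi_p$ and use $A_q^2B_p^2-A_p^2B_q^2=2\kappa(\cos p-\cos q)$. The
result is
\begin{equation}\label{two}
\begin{aligned}
\langle\eta^\dagger(\varphi'_q)\,\eta^\dagger(\varphi'_{q'})\rangle&=-i\kappa\,X'_qX'_{q'}\,R(q,q'),\\
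\langle\eta_p\,\eta^\dagger(\varphi'_q)\rangle&=-i\,X_pX'_q\,/R(p,q),\\
\langle\eta_p\,\eta_{p'}\rangle&=-i\kappa\,X_pX_{p'}\,R(p,p').
\end{aligned}
\end{equation}
The third formula follows from the first by complex conjugation and the exchange $U\leftrightarrow U'$, which
preserves $\nn$ and reverses the sign of $\nu$.

Let us now return to the whole space. The components of eigenvectors along $V^\perp$ do not change their
scalar products with $\nn$, and they contribute only to the mixed pairing with $p=q$. Thus (\ref{two})
holds for all pairings which occur in the Theorem.

\subsection{Multiparticle form factors}
By the Wick theorem, $\mathcal{F}/\xi$ is the pfaffian of the pairings (\ref{two}). It is evaluated by an
elliptic version of Schur's identity, used for the same purpose in \cite{pt,il1}. We include a proof
in the present variables.

Consider the smooth projective curve with affine points $P=(a,b,\lambda)$,
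\[
a^2+b^2=1,\qquad\lambda^2=\lambda_\pi^2a^2+\lambda_0^2b^2,
\]
and the antisymmetric kernel
\[
G(P,P')=C\,\frac{ab'-ba'}{\lambda+\lambda'},\qquad C=\frac{2\sqrt\kappa}{1-\beta^2},\qquad
C^2=\lambda_\pi^2-\lambda_0^2 .
\]
A momentum $p$ defines the point $P_p=\bigl((1+\beta)\sin\frac p2,\,(1-\beta)\cos\frac p2,\,A_p\bigr)/B_p$, and
$G(P_p,P_q)=\sqrt\kappa\,R(p,q)$. For $\hat P=(-a,b,-\lambda)$ the equations of the curve give
\begin{equation}\label{hat}
G(\hat P,P')=1/G(P,P'),\qquad G(\hat P,\hat P')=G(P,P').
\end{equation}
We claim that for any even number of points
\begin{equation}\label{pf}
\mathrm{Pf}\,\bigl\|G(P_i,P_j)\bigr\|=\prod_{i<j}G(P_i,P_j).
\end{equation}
For two points there is nothing to prove. In general, regard both sides as functions of $P_1$, the
other points being generic. They are regular at infinity and odd under $(a,b)\to(-a,-b)$. Their poles
are simple and lie at the points $\hat P_j$ and at the images of these points under this involution.
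At $P_1=\hat P_2$ the singular part of the left side is $G(P_1,P_2)$ times the pfaffian over $P_3,P_4,\ldots$
By (\ref{hat}) and induction, the right side has the same singular part. Both sides are antisymmetric in the
points, so the other poles also match. The difference is an odd constant, and hence zero.

By (\ref{hat}), each pairing (\ref{two}) is the product of $-i\sqrt\kappa$, two one-particle factors, and the value
of $G$ at the corresponding two of the points
$\hat P_{p_1},\ldots,\hat P_{p_m},P_{q_1},\ldots,P_{q_{m'}}$. Apply (\ref{pf}). The total power of $\sqrt\kappa$ is
\[
\frac{m+m'}2+\frac{m(m-1)}2+\frac{m'(m'-1)}2-mm'=\frac{(m-m')^2}2 .
\]
This gives (\ref{main}) and completes the proof.

\medskip\noindent\textbf{Remark}. The vectors (\ref{eig}) and the right side of (\ref{main}) are algebraic
functions of the weights. The formula therefore continues to generic complex weights, with all roots
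continued along a common path.

The continuation to the critical line $\beta=1$, and beyond it as long as $|\alpha|<1$ and $\alpha\beta<1$, is
explicit. One keeps $\chi_0=0$ and reads $B_0$ as $1-\beta$. For $q\neq0$ we have
$A_0^2B_q^2-A_q^2B_0^2=-2\kappa(1-\cos q)>0$, so all $S(p,q)$ stay positive except $S(0,0)=2A_0B_0$. The
multiplicities of the momentum $0$ in $\PP$ and $\QQ$ differ by one. Hence $S(0,0)$ cancels against $1-k^2$
in $\xi$, and against $A_0B_0$ in a nonzero $X_0$ or $X'_0$. After these cancellations (\ref{main}) is regular.

\section{Special cases}
\subsection{One cylinder}
Take for $U$ the antiperiodic shift and put $\nn=e_1$. Then $U'$ is the periodic shift and
$\nn\cdot\bar\varphi_p=\nn\cdot\varphi'_q=L^{-1/2}$. By (\ref{walls}), the overlap (\ref{overlap}) is the ordinary
matrix element of $\sigma_1$ between an NS-state and an R-state. For the Ising model, $S(p,q)$ is a constant
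multiple of $\sinh\frac12(\gamma_p+\gamma_q)$, where $\gamma_p$ is Onsager's one-particle energy. Up to the
phases of the states, (\ref{main}) becomes the formula of \cite{bl,il2}.

\subsection{Wide cylinders}
Introduce the signed measure $\varpi=\sum_{\PP}\delta_p-\sum_{\QQ}\delta_q$ on the circle. Then
\begin{equation}\label{measure}
\xi^8=(1-k^2)\exp\Bigl\{-\iint\ln S(p,q)\,d\varpi(p)\,d\varpi(q)\Bigr\}.
\end{equation}
In the ferromagnetic region $\ln S$ is real analytic on the torus, so its Fourier coefficients decay
exponentially. For three cylinders, the $j$th Fourier coefficient of $\varpi$ is bounded by $3|j|$ and
vanishes for $|j|<\min(L_1,L_2)$. Therefore
\begin{equation}\label{limit}
\xi\to(1-k^2)^{1/8}=\Bigl(\frac{h^2-4J^2}{h^2-4J^2+4g^2}\Bigr)^{1/8}
\end{equation}
exponentially fast in $\min(L_1,L_2)$. The same argument gives the same limit on one cylinder, where it
is the order parameter $\langle\sigma\rangle$. Thus the vacuum form factor of three wide cylinders tends to the
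bulk magnetization, whatever the ratio $L_1/L_2$.

\subsection{Edge dislocation}
Let $L_2=1$. A row of one spin has two eigenvectors: $2^{-1/2}$, with $\theta_2=-1$, and $2^{-1/2}\sigma$, with
$\theta_2=1$. This row adds to $\QQ$ the momentum $\pi$ or $0$, respectively. Define
\[
(Df)(\sigma_1,\ldots,\sigma_L)=\delta_{\sigma_L,\sigma_1}\,f(\sigma_1,\ldots,\sigma_{L-1}).
\]
The operator $D$ merges two adjacent columns. It describes an edge dislocation, whose core spin $\sigma_1$
has five neighbours. The form factor (\ref{ffdef}) is a matrix element of $\sigma_1D$ for $\theta_2=-1$, and of
$D$ itself for $\theta_2=1$. Hence (\ref{main}) gives all matrix elements of both operators between
eigenvectors of widths $L$ and $L-1$.

On an infinite cylinder with one dislocation, the correlation of the core spin with the spin $\ell$ rows
below it is
\[
C_\ell=\frac{{}_{NS}\langle\vac|\,\sigma_1\,(\tilde T/\Lambda_{-1})^\ell\,\sigma_1D\,|\vac\rangle_{NS}}
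{{}_{NS}\langle\vac|\,D\,|\vac\rangle_{NS}},\qquad \tilde T=e^{-\delta\NN}Te^{\delta\NN}.
\]
Denote by $\xi_q$ the value of (\ref{xi}) with the additional momentum $q=0,\pi$. For $|j|<L-1$ the Fourier
coefficients of $\varpi$ are those of $dp/2\pi-\delta_q$. By (\ref{measure}), as $L\to\infty$,
\[
\xi_q^8\to\frac{\mathrm{const}}{S(q,q)}\,\exp\Bigl\{\frac1\pi\int_{-\pi}^{\pi}\ln S(p,q)\,dp\Bigr\},
\]
with a positive constant independent of $q$.

Now insert into $C_\ell$ the orthonormal eigenbasis of $\tilde T$ in the R-sector. The function
$\ln(u_p+|M_p|)$ is analytic and periodic, so $\Lambda_1/\Lambda_{-1}\to1$. The term of the R-vacuum therefore
tends to $\langle\sigma\rangle\lim\xi_\pi/\xi_0$. The operators $\sigma_1$ and $D$ have norm one, so by
(\ref{eigval}) the sum of the other terms is bounded by
$(\Lambda_1/\Lambda_{-1})^\ell e^{-\gamma\ell}/\xi_0$. Letting first $L\to\infty$ and then $\ell\to\infty$, we obtain
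$C_\ell\to\langle\sigma\rangle\langle\sigma\rangle_{\mathrm{core}}$. The magnetization of the core is
\begin{equation}\label{core}
\langle\sigma\rangle_{\mathrm{core}}=\left[\frac{(1-\alpha)(1-\beta)}{(1+\alpha)(1+\beta)}\right]^{1/8}
\exp\left\{\frac1{8\pi}\int_{-\pi}^{\pi}
\ln\frac{(1+\beta)A_p+(1+\alpha)B_p}{(1-\beta)A_p+(1-\alpha)B_p}\;dp\right\}.
\end{equation}
The integral has a finite limit as $\beta\to1$, so (\ref{core}) vanishes with the exponent $1/8$.

\subsection{BBS$_2$ model}
In the parametrization of \cite{ol}, and up to the common factor $1/(yy')$, the weights are
\[
\omega_{1,4}=yy'\pm t,\quad \omega_{2,3}=\mu\mu'(t\pm xx'),\quad
\omega_{5,8}=\mu'(y\pm x'),\quad \omega_{6,7}=\mu t(y'\pm x).
\]
The parameters $\alpha$, $\beta$ are found from (\ref{ab}) with
\[
h:J:g\;=\;2(yy'-\mu^2\mu'^2xx')\;:\;\mu\mu'(yy'-xx')\;:\;\mu\mu'\sqrt{(y^2-x'^2)(y'^2-x^2)}\,.
\]
Thus the form factors do not depend on the spectral variable $t$. The constant in (\ref{xi}) is
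\[
1-k^2=\frac{(1-\mu^2\mu'^2)(y^2y'^2-\mu^2\mu'^2x^2x'^2)}{(y^2-\mu^2\mu'^2x'^2)(y'^2-\mu^2\mu'^2x^2)}\,.
\]

\subsection{Ising model}
For the isotropic Ising model with coupling $\mathcal{K}$ one has $\omega_{1,2}=e^{\pm2\mathcal{K}}$ and
$\omega_3=\ldots=\omega_8=1$. This gives
\[
\alpha=e^{-2\mathcal{K}}\tanh\mathcal{K},\qquad\beta=e^{-2\mathcal{K}}\coth\mathcal{K},\qquad
k^2=\sinh^{-4}2\mathcal{K}.
\]
Since $\alpha\beta<1$, the last Remark of Section~4 covers all temperatures. The limit (\ref{limit}) is the
Onsager-Yang magnetization. At low temperature (\ref{core}) gives
$8\ln\langle\sigma\rangle_{\mathrm{core}}=-\alpha k^2-\frac12|k|^3+O(e^{-14\mathcal{K}})$, that is,
\[
\langle\sigma\rangle_{\mathrm{core}}=1-2e^{-10\mathcal{K}}+O(e^{-14\mathcal{K}}).
\]
This agrees with the direct expansion: reversing the core spin breaks five bonds, and reversing it
together with a neighbour breaks seven.

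\section{Summary}
We have computed the spin form factors of the BBS$_2$ model, and of the general free-fermion model,
between arbitrary eigenvectors on three cylinders. They factorize because the spin selection rule
makes the two shift matrices differ by a reflection. The same theorem contains the form factors on one
cylinder and those of an edge dislocation.

For $L_1,L_2\geq2$ we have not obtained a single product for the branch point without a spin insertion.
However, since $\sigma_1^2=1$, that matrix element is a sum over intermediate states of a one-cylinder form
factor times a three-cylinder one. The partition function and the spin correlations of any lattice made
of cylinders joined at such branch points can therefore be expanded in terms of (\ref{eigval}) and
(\ref{main}) alone.

\end{document}
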